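\documentclass[amsmath,amssymb,onecolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\PT{$\mathcal{PT}$}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\bx{\mathbin{\Box}}

\begin{document}
\title{Necessary and sufficient condition for quartet eigenvalue symmetry of solitons in nonlinear Schr\"odinger equations with Wadati potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear-stability spectra of solitons in complex potentials $g^2(x)+ig'(x)$ are studied analytically, for nonlinear Schr\"odinger systems with any number of components and any smooth phase-invariant conservative nonlinearity. It is proved that the eigenvalues form quartets $(\lambda,-\lambda,\lambda^*,-\lambda^*)$ for all solitons in all such potentials if and only if the nonlinearity is cubic and satisfies the Jordan triple identity, i.e., if and only if the potential-free equation is an integrable Fordy--Kulish system. Thus the symmetry holds for Manakov coupling, but fails for every non-Kerr scalar nonlinearity. Quartets are also established in the presence of a derivative nonlinearity. In addition, it is shown that in cubic-quintic and saturable media, the loss of this symmetry can destabilize all low-power fundamental solitons of a potential with an all-real spectrum.
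\end{abstract}

\maketitle

\section{Introduction}

Wave systems with gain and loss can behave much like conservative ones. The best-known examples have parity-time (\PT) symmetry, which allows real linear spectra and continuous families of solitons \cite{Bender,Review}. Another class is provided by the Wadati potentials $g^2(x)+ig'(x)$ \cite{Wadati}, where the real function $g$ need not have any symmetry. Their linear spectra can be all-real \cite{Tsoy,NY_PRA}, and they support soliton families \cite{Tsoy,KZ,NY_SAPM,Yang21}. These families have been explained by a constant of motion of the soliton equation \cite{KZ}, which exists for cubic and non-cubic nonlinearities alike \cite{NY_SAPM}.

The stability of these solitons is less well understood. Yang and Nixon \cite{YN} found numerically that, in the scalar cubic nonlinear Schr\"odinger (NLS) equation with a Wadati potential, linear-stability eigenvalues form quartets $(\lambda,-\lambda,\lambda^*,-\lambda^*)$. They pointed out that this property protects low-power fundamental solitons below phase transition, and asked where it comes from. Zezyulin \cite{Zez} later observed quartets in a model with an added derivative nonlinearity, and left their proof as an open problem. We know of no published proof in either case. Since soliton families survive a change of nonlinearity, one might expect the quartets to survive as well.

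In this paper, we show that they usually do not, and we determine exactly when they do. For $N$-component NLS systems, the quartet symmetry holds in all Wadati potentials if and only if the nonlinearity is a Jordan triple product. These are the nonlinearities of the integrable systems of Fordy and Kulish \cite{FK}, in the algebraic form given by Svinolupov \cite{Svin}. Sufficiency follows from an explicit operator identity, which also covers the observations of \cite{YN,Zez}. Our main result is necessity: for every other nonlinearity, some exact soliton has an eigenvalue $\lambda$ whose partner $-\lambda^*$ is missing. Finally, we show that an unpaired eigenvalue can destabilize fundamental solitons of arbitrarily low power below phase transition.

\section{Preliminaries}

We consider the system
\begin{equation}\label{e:NLS}
i\Psi_t+\Psi_{xx}+V(x)\Psi+F(\Psi)=0,\qquad V=g^2+ig',
\end{equation}
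where $\Psi\in\mathbb C^N$ and $F_j(u)=\partial U/\partial u_j^*$. The function $U:\mathbb C^N\to\mathbb R$ is smooth, with $U(e^{i\theta}u)=U(u)$ and $U=O(|u|^4)$ near zero. The real function $g$ is smooth and bounded together with its derivatives, and $g'\to0$ at infinity. The superscripts $*$ and $\dagger$ denote the complex and Hermitian conjugates. With $\partial_\pm=\partial_x\pm ig$, we have
\[
\partial_{xx}+V=\partial_-\partial_+,\qquad \partial_{xx}+V^*=\partial_+\partial_- .
\]

A soliton is a solution $\Psi=e^{-i\mu t}\psi(x)$ with $\psi\in H^2\cap L^1$, so that
\begin{equation}\label{e:sol}
\partial_-\partial_+\psi+\mu\psi+F(\psi)=0.
\end{equation}
Here $\mu$ is a real number or, more generally, a Hermitian matrix such that $e^{i\mu t}$ preserves $U$. The latter case allows the components to have different propagation constants. Perturbations $f_1e^{\lambda t}+f_2^*e^{\lambda^*t}$ of $\psi$ lead to the eigenvalue problem
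\begin{equation}\label{e:L}
L\begin{pmatrix}f_1\\f_2\end{pmatrix}=\lambda\begin{pmatrix}f_1\\f_2\end{pmatrix},\qquad
L=\begin{pmatrix}L_{11}&L_{12}\\L_{12}^*&L_{11}^*\end{pmatrix},
\end{equation}
where
\[
L_{11}=i[\partial_{xx}+\mu+V+D(\psi)],\qquad L_{12}=iQ(\psi),\qquad
D_{jk}=\frac{\partial F_j}{\partial u_k},\qquad Q_{jk}=\frac{\partial F_j}{\partial u_k^*}.
\]
The matrix $D$ is Hermitian and phase-invariant, and $Q$ is symmetric. On $L^2$, the operator $L$ is a bounded and relatively compact perturbation of a skew-Hermitian one. Hence its spectrum off the imaginary axis consists of isolated eigenvalues of finite algebraic multiplicity. The block form (\ref{e:L}) gives the symmetry $\lambda\to\lambda^*$, so only $\lambda\to-\lambda^*$ is in question.

If $U$ is a homogeneous quartic polynomial, then $F(u)=\{u,u,u\}$ for a unique triple product $\{a,b,c\}$ which is linear and symmetric in $a,c$ and antilinear in $b$. Let $a\bx b$ be the matrix $c\mapsto\{a,b,c\}$, and put
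\[
R(a,b)=a\bx b-b\bx a,\qquad S(a,b)=a\bx b+b\bx a .
\]
Then $(a\bx b)^\dagger=b\bx a$, $R(ia,b)=iS(a,b)$ and $D(u)=2\,u\bx u$. We call $F$ a \emph{Jordan nonlinearity} if $U$ is a homogeneous quartic polynomial (possibly zero) and
\begin{equation}\label{e:J}
R(F(u),u)=0\qquad\text{for all }u.
\end{equation}
To explain the name, note that
\[
\re\,[F(u)^\dagger R(a,b)u]=\re\,[b^\dagger R(u,F(u))a].
\]
Thus (\ref{e:J}) holds exactly when every $A=R(a,b)$ generates unitary transformations preserving $U$, i.e., when
\begin{equation}\label{e:der}
A\{u,v,w\}=\{Au,v,w\}+\{u,Av,w\}+\{u,v,Aw\}.
\end{equation}
This is the Jordan triple identity, which is the integrability condition for cubic systems (\ref{e:NLS}) with $V=0$ \cite{FK,Svin}. We use the word ``integrable'' in this sense.

The condition is easy to test, since (\ref{e:J}) says that $D(u)$ is constant along solutions of $u_t=iF(u)$. For example:
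\begin{itemize}
\item For $N=1$, only $F=\sigma|u|^2u$ is Jordan.
\item The coupling $F_{1,2}=(|u_{1,2}|^2+\beta|u_{2,1}|^2)u_{1,2}$ is Jordan exactly when $\beta=0$ or $\beta=1$.
\item The spinor-type coupling $F=a|u|^2u+b(u^Tu)u^*$, with $N\ge2$, is Jordan exactly when $b(a+2b)=0$.
\end{itemize}

\begin{theorem}\label{t:main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] $F$ is a Jordan nonlinearity.
\item[(ii)] For every $g$ and every soliton, the eigenvalues of $L$ form quartets $(\lambda,-\lambda,\lambda^*,-\lambda^*)$, with equal algebraic multiplicities when $\re\lambda\neq0$.
\item[(iii)] For every compactly supported $g$ and every soliton with a scalar $\mu<0$, if $\lambda$ is an eigenvalue of $L$ then so is $-\lambda^*$.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (iii). We prove (i)$\Rightarrow$(ii) in Sec.~\ref{s:suff} and (iii)$\Rightarrow$(i) in Sec.~\ref{s:nec}.

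\section{Quartet eigenvalue symmetry under integrable nonlinearities}\label{s:suff}

Let $F$ be Jordan. The operator $L$ is the complexification of the real-linear operator
\[
\mathcal L=i(\partial_-\partial_++\mu+\mathcal H),\qquad \mathcal Hf=2\{\psi,\psi,f\}+\{\psi,f,\psi\}.
\]
Under the inner product $\re\int a^\dagger b\,dx$, the negative of its transpose is
\[
\mathcal M\xi=(\partial_+\partial_-+\mu+\mathcal H)(i\xi).
\]
We will show that $\mathcal L\mathcal J=\mathcal J\mathcal M$, where
\begin{equation}\label{e:P}
\mathcal J\xi=\partial_-\xi+A\psi,\qquad A(x)=\int_{-\infty}^xR(\xi,\psi)\,dx .
\end{equation}
This operator combines two known ones. For $\psi=0$, it is the first-order operator that relates a linear Wadati problem to its adjoint \cite{NY_PRA}. For $g=0$, it is the second Hamiltonian operator of the integrable NLS system \cite{Magri,Anco}.

Write $\dot a=\partial_-a$ and $p=\partial_+\psi$. Both $\partial_+$ and $\partial_-$ obey the product rule on triple products, and $(a\bx b)'=\partial_\pm a\bx b+a\bx\partial_\pm b$. We also have
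\begin{equation}\label{e:facts}
\mathcal H(A\psi)=AF,\qquad R(\mathcal Hh,\psi)=R(h,F),\qquad [\mu,a\bx b]=\mu a\bx b-a\bx\mu b,
\end{equation}
where $F=F(\psi)$. The first relation follows from (\ref{e:der}), the second by differentiating (\ref{e:J}), and the third from the invariance of $U$ under $e^{i\mu t}$.

For later use we keep the left side of (\ref{e:sol}) in the calculation and call it $r$. For $\xi\in H^3$, the product rule gives
\begin{align*}
\mathcal L\dot\xi-\partial_-\mathcal M\xi&=2i\big[\{\psi,\dot\xi,\psi\}-\{\xi,\dot\psi,\psi\}-A'\dot\psi\big],\\
\mathcal L(A\psi)&=i\big[A''\psi+2A'\dot\psi+2igA'\psi+[\mu,A]\psi+Ar\big].
\end{align*}
Adding these, and using $A''=R(\dot\xi,\psi)+R(\xi,\dot\psi)$ and $p=\dot\psi+2ig\psi$, we get
\[
\mathcal L\mathcal J\xi-\partial_-\mathcal M\xi=iB\psi+iAr,\qquad B=S(\psi,\dot\xi)-S(p,\xi)+[\mu,A].
\]
Differentiate the first term of $B$ with $\partial_+$ and the second with $\partial_-$. The terms $S(p,\dot\xi)$ cancel, leaving
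\[
B'=S\big(\psi,(\partial_+\partial_-+\mu)\xi\big)+S(F-r,\xi).
\]
By (\ref{e:facts}) with $h=i\xi$, this reads $iB'=R(\mathcal M\xi,\psi)+R(\xi,ir)$. Since $B(-\infty)=0$,
\begin{equation}\label{e:inter}
(\mathcal L\mathcal J-\mathcal J\mathcal M)\xi=A(ir)+\Big[\int_{-\infty}^xR(\xi,ir)\,dx\Big]\psi .
\end{equation}
For a soliton $r=0$, and the desired identity follows.

The operator $\mathcal J$ is injective. Indeed, if $\mathcal J\xi=0$, then $\eta=e^{-i\int g}\xi$ and $A$ vanish at $-\infty$ and satisfy $|\eta'|+|A'|\le C|\psi|(|\eta|+|A|)$. Since $\psi\in L^1$, Gronwall's inequality gives $\xi=0$.

Now let $\re\lambda\ne0$. The generalized eigenspace of the complexified $\mathcal M$ at $\lambda$ lies in $H^3$, and its dimension is the multiplicity of $-\lambda$ for $L$. The operator $\mathcal J$ maps it injectively into the generalized eigenspace of $L$ at $\lambda$. Interchanging $\lambda$ and $-\lambda$ shows that their multiplicities are equal. On the imaginary axis $-\lambda=\lambda^*$, so (ii) is proved. No parity assumption was made, so the asymmetric solitons of \PT-symmetric Wadati potentials, also discussed in \cite{YN}, are included.

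The same operator handles a derivative nonlinearity.

\begin{theorem}\label{t:dnls}
If $F$ is Jordan, statement (ii) remains true when $i\chi\,\partial_-F(\Psi)$, with any real $\chi$, is added to the left side of Eq.~(\ref{e:NLS}).
\end{theorem}

\begin{proof}
The operators become $\mathcal L-\chi\partial_-\mathcal H$ and $\mathcal M-\chi\mathcal H\partial_-$, and the soliton equation becomes $ir=\chi\dot F$. By (\ref{e:facts}),
\[
(\partial_-\mathcal H\mathcal J-\mathcal J\mathcal H\partial_-)\xi=A\dot F+R(\xi,\psi)F-\Big[\int_{-\infty}^xR(\dot\xi,F)\,dx\Big]\psi .
\]
Condition (\ref{e:J}) gives $R(\xi,\psi)F=R(\xi,F)\psi$, so this expression equals $A\dot F+[\int_{-\infty}^xR(\xi,\dot F)dx]\psi$. Multiplied by $\chi$, it is the right side of (\ref{e:inter}). Hence $\mathcal J$ intertwines the new operators. The added first-order terms are relatively compact and leave large real $\pm\lambda$ in the resolvent set, so the multiplicity argument is unchanged.
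\end{proof}

For $N=1$ and $F=|\Psi|^2\Psi$, this is the model in which quartets were observed in \cite{Zez} [Eq.~(11) there, with $w=-g$].

\section{Breakdown of quartet eigenvalue symmetry under non-integrable nonlinearities}\label{s:nec}

In this section we assume (iii) and deduce (i). We regard $g$ as a control, which lets us extend a given piece of solution to an exact soliton. Two narrow pulses of $g$ at the ends of this piece act as mirrors and create large eigenvalues. The symmetry of these eigenvalues then constrains the nonlinearity between the mirrors.

\subsection{Construction of solitons}

Fix $\mu=-\kappa^2$ with $\kappa>0$. For $y=(\psi,p)$, Eq.~(\ref{e:sol}) reads
\begin{equation}\label{e:ctrl}
y'=X(y)+g(x)Y(y),\qquad X=(p,\ \kappa^2\psi-F(\psi)),\qquad Y=(-i\psi,\ ip).
\end{equation}
We call the forward flow of $X$ a \emph{flight}, and the flow
\[
K_\alpha(\psi,p)=(e^{-i\alpha}\psi,\ e^{i\alpha}p)
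\]
of $Y$ a \emph{kick}. Up to a common phase, a kick multiplies $p$ by $e^{2i\alpha}$. The kick $K_{\pi/2}$ reverses $X$, so
\begin{equation}\label{e:rev}
e^{-tX}=K_{-\pi/2}\,e^{tX}K_{\pi/2}.
\end{equation}
Take any $y_-\neq0$ whose $X$-trajectory tends to zero as $x\to-\infty$. Then the trajectory of $y_+=K_{\pi/2}y_-$ tends to zero as $x\to+\infty$. Both decay exponentially.

Let $\mathcal O$ be the set of points obtained from $y_-$ by finite compositions of the flows of $X$ and $Y$. We use Sussmann's orbit theorem \cite{Suss}: $\mathcal O$ is an immersed manifold on which these flows act smoothly, and its tangent space at $y$ is spanned by the velocities at $\tau=0$ of the curves $\Theta^{-1}e^{\tau Z}\Theta y$, where $Z\in\{X,Y\}$ and $\Theta$ is such a composition.

A \emph{path} is a finite chain of flights and kicks in $\mathcal O$. An \emph{arc} is a solution of (\ref{e:ctrl}) in $\mathcal O$ over a finite interval, with $g$ smooth and zero near both ends. A path is turned into an arc by replacing each kick with a pulse
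\begin{equation}\label{e:pulse}
g=\alpha\delta^{-1}b(x/\delta),\qquad 0\le x\le\delta,\qquad b\in C_c^\infty(0,1),\qquad \textstyle\int b=1.
\end{equation}
The pulse acts as the time-one map of $\delta X+\alpha b(t)Y$ on $\mathcal O$. This map is smooth in all parameters up to $\delta=0$, where it equals $K_\alpha$.

\begin{lemma}\label{l:join}
Any two points of $\mathcal O$ are joined by an arc. This arc can be chosen to vary continuously under small changes of its end points in $\mathcal O$.
\end{lemma}

\begin{proof}
Join the points by a composition of flows. Append $\dim\mathcal O$ factors $\Theta_j^{-1}e^{\tau_jZ_j}\Theta_j$ whose velocities form a basis of the tangent space at the final point. The final point is then a local diffeomorphism of $\tau$ near $\tau=0$. Write $e^{\tau_jX}=e^{-t_0X}e^{(t_0+\tau_j)X}$ with a small $t_0>0$, and remove negative times by (\ref{e:rev}). This gives a family of paths. Replace their kicks by pulses of a small fixed width. The implicit function theorem on $\mathcal O$ then determines $\tau$ smoothly from the two end points.
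\end{proof}

Below, $d$ denotes the real differential with respect to $\psi$.

\begin{lemma}\label{l:span}
Let $\phi(\psi)$ be a smooth phase-invariant vector-valued function. If its values on $\mathcal O$ lie in a real subspace, then so do those of $d^2\phi[p,ip]$ and $d\phi[iF]$.
\end{lemma}

\begin{proof}
The property is preserved by differentiation along $X$ and by composition with kicks. Hence it passes to $d\phi[p]$, then to $d\phi[ip]$, and then to
\[
X\big(d\phi[ip]\big)=d^2\phi[p,ip]-d\phi[iF],
\]
where $d\phi[i\psi]=0$ was used. The kick $K_{\pi/4}$ changes the sign of the first term and preserves the second.
\end{proof}

Introduce the Hermitian matrices
\begin{equation}\label{e:G}
E=dD[ip],\qquad G_1=d^2D[p,ip],\qquad G_2=dD[iF],\qquad G=G_1-G_2 .
\end{equation}
Along solutions of (\ref{e:ctrl}),
\begin{equation}\label{e:E}
D'=dD[p],\qquad E'=G-2gD'.
\end{equation}
Let $\mathcal S$ be the real span of the values of $D$ on $\mathcal O$. By Lemma~\ref{l:span}, $G_1$ and $G_2$ take values in $\mathcal S$.

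We call a matrix in $\mathcal S$ \emph{regular} if it has the largest number of distinct eigenvalues occurring in $\mathcal S$. This number is the dimension of the span of its powers, so the other matrices form a proper algebraic subset. The compression of any matrix of $\mathcal S$ to an eigenspace of a regular matrix is scalar. Otherwise, adding a small multiple of it would split that eigenvalue.

\subsection{Large eigenvalues}

A hat will denote the integral over an arc or a path, e.g., $\widehat D=\int D\,dx$.

\begin{lemma}\label{l:trace}
If $\widehat D$ is regular for an arc, then $\tr(\widehat D\,\widehat G)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the mirrors.} Let the arc occupy $[0,\ell]$, and place a kick of angle $\alpha=\pi/3$ at each end. By Lemma~\ref{l:join}, join $y_-$ to $K_{-\alpha}y(0)$ and $K_\alpha y(\ell)$ to $y_+$. Then attach the decaying tails of $y_\pm$. If the two kicks are replaced by pulses of width $\delta$, Lemma~\ref{l:join} lets us adjust the joining arcs continuously. For each small $\delta>0$, this gives an exact soliton with $g\in C_c^\infty$.

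In the variables $(f_1,\partial_+f_1,f_2,\partial_-f_2)$, problem (\ref{e:L}) is a first-order system containing $g$ only through the term $ig\operatorname{diag}(-1,1,1,-1)$. As $\delta\to0$, a pulse therefore becomes the jump
\begin{equation}\label{e:jump}
(f_1,f_1',f_2,f_2')\mapsto(e^{-i\alpha}f_1,\ e^{i\alpha}f_1',\ e^{i\alpha}f_2,\ e^{-i\alpha}f_2').
\end{equation}
For $\re\lambda\neq0$, eigenvalues are the zeros of the Evans function, i.e., the determinant of analytic bases of the solutions decaying at $-\infty$ and at $+\infty$. The tails do not depend on $\delta$, and the transfer matrix between them converges locally uniformly in $\lambda$. Thus the Evans functions converge as well. By Hurwitz's theorem and (iii), if $\lambda$ is an isolated eigenvalue of the limiting problem with two jumps, then $-\lambda^*$ is an eigenvalue of that problem.

\emph{Step 2: asymptotic solutions.} Put
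\[
\lambda=i(s^2-\kappa^2),\qquad \epsilon=1/s,\qquad W=V+D,\qquad s_0=\frac{\ln3}{2\ell}.
\]
Then $\lambda\to-\lambda^*$ corresponds to $s\to s^*$, and (\ref{e:L}) becomes
\begin{equation}\label{e:two}
f_1''+Wf_1+Qf_2=s^2f_1,\qquad f_2''+(W^*-2\kappa^2)f_2+Q^*f_1=-s^2f_2 .
\end{equation}
We work in the strip $|\re s-s_0|\le s_0/2$, with $\im s\to\pm\infty$.

On each of the intervals $x<0$, $0<x<\ell$ and $x>\ell$, the vector $w=(f_1,\epsilon f_1',f_2,\epsilon f_2')$ satisfies $w'=[s\Lambda+\epsilon C(x)]w$. Here $C$ and its derivatives are bounded, and $\Lambda$ is constant and diagonalizable, with $N$-fold eigenvalues $\pm1,\pm i$. Removing off-diagonal blocks order by order \cite{Wasow}, we find a transformation $w=Tz$, with $T=T_0+O(\epsilon^2)$ and $T_0$ constant, that makes the system block diagonal up to a uniform remainder $O(\epsilon^4)$.

Normalize the two block columns of $T$ belonging to the exponents $\pm s$ so that their $f_1$ entries are $I$. For these modes, the second equation in (\ref{e:two}) gives $f_2=[-\frac12\epsilon^2Q^*+O(\epsilon^3)]f_1$. The first then shows that their diagonal blocks $M_\pm$, for which $f_1'=M_\pm f_1$ to this order, satisfy
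\[
M_\pm'+M_\pm^2=s^2-W+\tfrac12\epsilon^2QQ^*+O(\epsilon^3).
\]
Hence
\begin{equation}\label{e:M}
M_\pm=\pm\Big[s-\frac\epsilon2W-\frac{\epsilon^3}8(W''+W^2-2QQ^*)\Big]+\frac{\epsilon^2}4W'+O(\epsilon^4).
\end{equation}

The remainder is controlled as follows. In our strip, the real parts of $\pm s,\pm is$ stay separated from each other and from zero. Apply variation of constants, integrating each block in the direction in which its kernel does not grow. The resulting integral operators have norm $O(\epsilon^4)$; see also \cite{Coppel}. Thus on $[0,\ell]$ there is a fundamental matrix equal to $I+O(\epsilon^4)$ times the block-diagonal propagator. On each half-line, the space of decaying solutions is within $O(\epsilon^4)$ of that of the block-diagonal system. All these objects are analytic in $s$.

\emph{Step 3: the eigenvalue condition.} Split $z=(z_u,z_d)$ into the modes that grow and decay with increasing $x$, with propagators $\Phi_u,\Phi_d$ over $[0,\ell]$. Decay at infinity and the jumps (\ref{e:jump}) impose conditions
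\[
z_d(0)=r_0z_u(0),\qquad z_u(\ell)=r_\ell z_d(\ell).
\]
The matrices $r_0,r_\ell$ are bounded because $\cos\alpha\ne0$, and we absorb the above $O(\epsilon^4)$ corrections into them. Eigenvalues are given by $\det(I-\Phi_u^{-1}r_\ell\Phi_dr_0)=0$. The blocks of $\Phi_u^{-1}$ and $\Phi_d$ belonging to $\pm is$ are exponentially small. Taking a Schur complement leaves the $N\times N$ condition
\begin{equation}\label{e:round}
\det\big[I-\Phi_+^{-1}\rho_\ell\Phi_-\rho_0+O(\epsilon^4)\big]=0,
\end{equation}
where $\Phi_\pm$ are the propagators of $M_\pm$, and $\rho_0,\rho_\ell$ are the blocks of $r_0,r_\ell$ linking the modes $\pm s$.

The jump does not mix $f_1$ with $f_2$, and $T$ mixes them only at order $\epsilon^2$. The modes $\pm is$ therefore affect $\rho_0,\rho_\ell$ only at order $\epsilon^4$. To this accuracy, matching $f_1$ and $f_1'$ gives
\[
\rho_0=(\nu M_+^{\rm o}-M_-)^{-1}(M_+-\nu M_+^{\rm o}),\qquad
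\rho_\ell=(M_+-\nu^{-1}M_-^{\rm o})^{-1}(\nu^{-1}M_-^{\rm o}-M_-),
\]
where $\nu=e^{2i\alpha}$, and ``o'' marks values just outside $[0,\ell]$. Near the kicks $W=D$. This matrix is continuous, while $(D')^{\rm o}=D'\cos2\alpha\mp E\sin2\alpha$, with the upper sign at $0$ and the lower sign at $\ell$. Consequently
\[
D'-\nu^{\pm1}(D')^{\rm o}=\tfrac12(1-\nu^{\pm2})(D'+iE).
\]
Inserting (\ref{e:M}), we obtain, up to $O(\epsilon^4)$,
\begin{equation}\label{e:rho}
\rho_0=-i\sqrt3\,\Big[I+\frac{\epsilon^3}4(D'+iE)\Big]_{x=0},\qquad
\rho_\ell=i\sqrt3\,\Big[I-\frac{\epsilon^3}4(D'+iE)\Big]_{x=\ell}.
\end{equation}

To evaluate the propagators, substitute $z_\pm=(I+\epsilon^2W/4)\tilde z_\pm$. This conjugates the matrix in (\ref{e:round}), leaves (\ref{e:rho}) unchanged, and removes the $W'$ term from (\ref{e:M}). The blocks become
\[
\pm\Big[s-\mathcal A(x,\epsilon)-\frac{i\epsilon}2g'-\frac{i\epsilon^3}8(g'''+2g^2g')-\frac{i\epsilon^3}4g'D\Big]+O(\epsilon^4),
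\]
where $\mathcal A=\frac\epsilon2(g^2+D)+\epsilon^3\mathcal A_3(x)$ with $\mathcal A_3$ Hermitian. The two scalar terms following $\mathcal A$ integrate to zero. Let $\Gamma(\epsilon)$ be the propagator of $\mathcal A$ over $[0,\ell]$. Since $\mathcal A$ is odd in $\epsilon$,
\[
e^{2s\ell}\,\tilde\Phi_+^{-1}\tilde\Phi_-=\Gamma(-\epsilon)^{-1}\Gamma(\epsilon)+\frac{i\epsilon^3}2\int_0^\ell g'D\,dx+O(\epsilon^4).
\]
By (\ref{e:E}), $[E]_0^\ell=\widehat G+2\int_0^\ell g'D\,dx$. Combining these formulas with (\ref{e:rho}), condition (\ref{e:round}) says that $\frac13e^{2s\ell}$ is an eigenvalue of an analytic matrix
\begin{equation}\label{e:Omega}
\Omega(s)=\Omega_0(\epsilon)-\frac{i\epsilon^3}4\,\widehat G+O(\epsilon^4),\qquad
\Omega_0(\epsilon)=\Gamma(-\epsilon)^{-1}\Gamma(\epsilon)-\frac{\epsilon^3}4[D']_0^\ell .
\end{equation}
For real $\epsilon$ we have $\Gamma(-\epsilon)^{-1}=\Gamma(\epsilon)^\dagger$, so $\Omega_0$ is Hermitian. Moreover, $\Omega_0=I+\epsilon\Omega_1+O(\epsilon^2)$, with $\Omega_1=\widehat D+I\int_0^\ell g^2dx$.

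\emph{Step 4: comparison of $s$ and $s^*$.} By Rellich's theorem \cite{Kato}, an analytic matrix family that is Hermitian for real $\epsilon$ has an analytic eigenbasis near $\epsilon=0$, orthonormal for real $\epsilon$. Write the eigenvalues of $\Omega_0$ as $\omega_j(\epsilon)=1+d_j\epsilon+\cdots$. Their Taylor coefficients are real, and the $d_j$ are the eigenvalues of $\Omega_1$.

Since $\widehat D$ is regular, the compression of $\widehat G$ to the $d_j$-eigenspace of $\Omega_1$ is a real scalar $c_j$. The blocks of $\widehat G$ between different eigenspaces can be removed from (\ref{e:Omega}) by a similarity $I+\epsilon^2Z$, which adds $\epsilon^3[\Omega_1,Z]+O(\epsilon^4)$. By Gershgorin's theorem, every eigenvalue of $\Omega$ therefore has the form
\begin{equation}\label{e:branch}
\omega_j(\epsilon)-\tfrac i4c_j\epsilon^3+O(\epsilon^4).
\end{equation}

Fix an eigenvalue $d$ of $\Omega_1$. Put $s_n=s_0+i\pi n/\ell$ and $s=s_n+\zeta/s_n$. As $n\to\infty$,
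\[
s_n\big[\tfrac13e^{2s\ell}I-\Omega(s)\big]\to2\ell\zeta I-\Omega_1
\]
locally uniformly in $\zeta$. Hurwitz's theorem gives a sequence of isolated roots $s$ of (\ref{e:round}) with $\frac13e^{2s\ell}=1+d\epsilon+o(\epsilon)$. By Step 1, each $s^*$ is also a root. Apply (\ref{e:branch}) at $s$ and at $s^*$, and conjugate the second relation. Along a subsequence with fixed indices $j,k$, we get
\[
\omega_j(\epsilon)-\omega_k(\epsilon)=\tfrac i4(c_j+c_k)\epsilon^3+O(\epsilon^4),\qquad d_j=d_k=d.
\]
The left side has real Taylor coefficients, so $c_j+c_k=0$. But $d_j=d_k$ implies $c_j=c_k$. Thus $\widehat G$ compresses to zero on every eigenspace of $\widehat D$, which proves the lemma.
\end{proof}

\subsection{Consequences for the nonlinearity}

Since regularity is an open condition in $\mathcal S$, Lemma~\ref{l:trace} extends from arcs to paths by (\ref{e:pulse}). Take any $y_1,y_2\in\mathcal O$, and add points $y_3,\dots,y_m$ so that the $D(y_j)$ span $\mathcal S$. Choose a path through all of them, with integrals $\widehat D,\widehat G$. At each $y_j$, insert $n$ copies of the loop
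\[
K_{-\pi/2}\,e^{t_jX/2n}\,K_{\pi/2}\,e^{t_jX/2n},\qquad t_j>0,
\]
which is closed by (\ref{e:rev}). Both $D$ and $G$ are invariant under $K_{\pi/2}$. Letting $n\to\infty$ therefore gives
\[
\tr\Big[\Big(\widehat D+\sum_j t_jD(y_j)\Big)\Big(\widehat G+\sum_j t_jG(y_j)\Big)\Big]=0
\]
whenever the first factor is regular. This is so for a dense set of positive $t_j$, so the polynomial on the left vanishes identically. Its $t_1t_2$ coefficient yields
\begin{equation}\label{e:2pt}
\tr\big[D(y_1)G(y_2)+G(y_1)D(y_2)\big]=0\qquad\text{for all }y_1,y_2\in\mathcal O.
\end{equation}

Replace $y_2$ by $K_{\pi/4}y_2$ in (\ref{e:2pt}) and subtract. We find that $G_1(y_2)$ is orthogonal to $\mathcal S$. Since it also belongs to $\mathcal S$,
\begin{equation}\label{e:G1}
G_1=0\quad\text{on }\mathcal O.
\end{equation}
Hence (\ref{e:2pt}) holds with $G_2$ in place of $G$, and then involves only $\psi_1$ and $\psi_2$. Apply Lemma~\ref{l:span} to it as a function of $\psi_1$, with the zero subspace. With $G_3=dG_2[iF]$, we obtain
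\begin{equation}\label{e:G2}
\tr\big[G_2(\psi_1)G_2(\psi_2)+G_3(\psi_1)D(\psi_2)\big]=0 .
\end{equation}

Neither (\ref{e:G1}) nor (\ref{e:G2}) contains $\kappa$ explicitly, and we now let $\kappa\to\infty$. Given $u\neq0$, solve
\[
v(x)=e^xu-\kappa^{-2}\int_{-\infty}^x\sinh(x-x')F(v(x'))\,dx',\qquad x\le0,
\]
by contraction in the norm $\sup e^{-x}|v|$. Then $v$ and $v'$ equal $e^x[u+O(\kappa^{-2})]$, and $\psi(x)=v(\kappa x)$ is a decaying trajectory of $X$. We choose $y_-$ on it.

Apply (\ref{e:G1}) at $K_{\pi/8}(\psi(0),\psi'(0))$, divide by $\kappa^2$, and take the limit. By phase invariance, the result is
\[
0=d^2D(u)\big[e^{i\pi/4}u,\ ie^{i\pi/4}u\big]=-2\,\frac{d^2}{dt^2}D(\sqrt t\,u)\Big|_{t=1}.
\]
Since $u$ is arbitrary and $D(0)=0$, we get $D(\sqrt t\,u)=tD(u)$ for all $t>0$. Taylor's formula at zero then shows that $D$ is a homogeneous quadratic polynomial. The function $h(t)=U(\sqrt t\,u)$ satisfies $(th')'=t\,u^\dagger D(u)u$ and $h=O(t^2)$. Hence $U=\frac14u^\dagger D(u)u$ is a homogeneous quartic polynomial, and so is $G_2$.

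In the same limit, (\ref{e:G2}) holds with $\psi_1=u$ and $\psi_2=tu$ for $0<t\le1$:
\[
t^4\tr\big[G_2(u)^2\big]+t^2\tr\big[G_3(u)D(u)\big]=0.
\]
Since $G_2$ is Hermitian, it must vanish. Finally, $G_2=dD[iF]=2iR(F(u),u)$, so (\ref{e:J}) holds. This completes the proof of Theorem~\ref{t:main}.

\section{Linear instability of solitons below phase transition}

The potentials of the previous section contain sharp pulses. We now show that the symmetry also fails under weak gain and loss, and that this failure changes the stability of the simplest solitons. Let $N=1$ and
\begin{equation}\label{e:nonKerr}
F(\Psi)=h(|\Psi|^2)\Psi,\qquad h(n)=\sigma n+\beta n^m+O(n^{m+1}),\qquad \beta\ne0,\quad m\ge2,
\end{equation}
with $h$ smooth and real. Cubic-quintic and saturable media have $m=2$.

\begin{theorem}\label{t:inst}
For every nonlinearity (\ref{e:nonKerr}), there are Wadati potentials with all-real linear spectra and arbitrarily small $\sup|\im V|$ in which the following holds. Every soliton of sufficiently low power $P=\int|\psi|^2dx$ in the family bifurcating from the lowest linear mode has an eigenvalue $\lambda$ with
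\[
\re\lambda=cP^m+O(P^{m+1}),\qquad c>0,
\]
and $-\lambda^*$ is not an eigenvalue.
\end{theorem}

\begin{proof}
Suppose first that $g$ is constant outside a bounded interval, that $-\partial_{xx}-V$ has an all-real spectrum, and that its two lowest eigenvalues $\mu_j=-\kappa_j^2$ ($\mu_1<\mu_2$) are isolated and algebraically simple. The map $\phi\mapsto(\partial_+\phi)^*$ sends an eigenfunction with eigenvalue $\mu$ to one with eigenvalue $\mu^*$ \cite{NY_PRA}. We can therefore choose the phases of the eigenfunctions so that $\partial_+\phi_j=i\kappa_j\phi_j^*$. Then
\begin{equation}\label{e:imphi}
(|\phi_j|^2)'=2\kappa_j\im\phi_j^2 .
\end{equation}
Thus $\int\phi_j^2dx$ is real, and it is nonzero by simplicity.

Put $\psi=\sqrt a\,\varphi$ with $\int\phi_1(\varphi-\phi_1)dx=0$. The implicit function theorem gives a solution $(\varphi,\mu)\in H^2\times\mathbb C$ of (\ref{e:sol}), smooth in $a$ and equal to $(\phi_1,\mu_1)$ at $a=0$. For complex $\mu$, the constant of motion of \cite{KZ} obeys
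\[
\big(|p|^2+\re\mu\,|\psi|^2+U\big)'=-2\im\mu\,\im(\psi^*p).
\]
Since $\int\im(\psi^*p)dx=a\kappa_1\int\phi_1^2dx+O(a^2)\neq0$, the constant $\mu$ is real. This recovers the soliton family of \cite{NY_SAPM}.

At $a=0$, $L$ has the eigenvalue $i(\mu_1-\mu_2)$, with right and left eigenvectors $(\phi_2,0)$ under the bilinear pairing. It is simple and isolated, because $2\mu_1-\mu_2$ lies below the linear spectrum. Let $\lambda(a)$ be its continuation. Let $L^K,\mu^K,\lambda^K$ be the corresponding objects for the Kerr law $h=\sigma n$. By Theorem~\ref{t:main} and simplicity, $\lambda^K$ is purely imaginary. The pairs $(\varphi,\mu)$ of the two problems differ by $O(a^m)$. Hence $\|L-L^K\|=O(a^m)$ and
\[
L_{11}-L_{11}^K=i\big[\mu-\mu^K+(m+1)\beta a^m|\phi_1|^{2m}\big]+O(a^{m+1}).
\]
First-order perturbation of $\lambda^K$, together with (\ref{e:imphi}), gives
\begin{equation}\label{e:rate}
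\re\lambda=-\frac{(m+1)\beta\,I_m}{2\kappa_2\int\phi_2^2dx}\,a^m+O(a^{m+1}),\qquad
I_m=\int|\phi_1|^{2m}(|\phi_2|^2)'\,dx .
\end{equation}
Replacing $g(x)$ by $g(-x)$ replaces $\phi_j(x)$ by $\phi_j^*(-x)$. This reverses the sign of $I_m$ and preserves the other factors. Also, $\lambda$ is the only eigenvalue near $i(\mu_1-\mu_2)$, so it has no partner once it leaves the imaginary axis. It remains to find a potential with $I_m\ne0$.

We first construct a real potential. Choose a smooth function $n(z)>0$, equal to $z^{-4}$ for large $|z|$, with
\[
\int zn^2dz=0,\qquad \int zn^{m+1}dz\neq0.
\]
It can be obtained by a compactly supported perturbation of an even $n$, since the gradients of these two functionals, proportional to $zn$ and $zn^m$, are linearly independent. Define $w(z)>0$ and $z(x)$ by
\[
w^2=6\int_z^\infty\zeta\,n(\zeta)^2d\zeta,\qquad z'=w/n .
\]
For large $|z|$ we have $z'=|z|$, so $\varphi_1=\sqrt n$ is proportional to $e^{-2|x|}$ on each tail. Thus $q=4-\varphi_1''/\varphi_1$ has compact support. Since $(nz')'=-3zn$, the function $\varphi_2=z\varphi_1$ satisfies $\varphi_2''+q\varphi_2=\varphi_2$. Having no zero and one zero respectively, $\varphi_1$ and $\varphi_2$ are the two lowest modes of $q$. Moreover,
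\begin{equation}\label{e:nonzero}
\int\varphi_1^{2m}(\varphi_2^2)'dx=\int n^m\,d(nz^2)=\frac{2m}{m+1}\int zn^{m+1}dz\ne0 .
\end{equation}
If $q$ has a zero-energy resonance, we remove it by adding a small nonnegative bump, which keeps the first integral in (\ref{e:nonzero}) nonzero.

Now take $g=\gamma+q/(2\gamma)$ with $\gamma$ large. Then
\[
V-\gamma^2=q+\frac{q^2}{4\gamma^2}+\frac{iq'}{2\gamma}
\]
has fixed compact support and tends to $q$. Its Jost function converges locally uniformly to that of $q$, and its zeros in the closed upper half-plane stay bounded. The limit has only simple zeros there, and none on the real axis. So there is exactly one simple eigenvalue near each eigenvalue of $q$, and no others. By conjugate symmetry these eigenvalues are all real. The eigenfunctions converge in $H^2$ up to normalization, so (\ref{e:nonzero}) gives $I_m\neq0$ for large $\gamma$.
\end{proof}

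\section{Summary and discussion}

We have classified the nonlinearities for which solitons in all Wadati potentials have quartet eigenvalue symmetry. They are exactly the Jordan nonlinearities of integrable NLS systems. In the scalar case, soliton families and quartets therefore have different origins: families exist under general conservative nonlinearities, while quartets single out the Kerr law. Theorem~\ref{t:inst} shows that the distinction matters for stability, since an arbitrarily weak quintic correction can destabilize the low-power solitons that the quartets protect.

Theorem~\ref{t:main} concerns the whole class of Wadati potentials. Under a non-Jordan nonlinearity, a particular soliton may still have quartets for another reason, such as \PT{} symmetry. We have also assumed that all components feel the same potential, and we have treated only linear stability. Matrix potentials, and the use of the operator (\ref{e:P}) for Krein signatures and nonlinear stability, are left for future work.

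\end{document}
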